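\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{para}[subsection]{}

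\begin{document}
\title[Gradings on blocks of general linear groups]{Gradings on the blocks of finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the gradings on the blocks of $\GL_n(q)$ in odd non-defining characteristic. It follows that the Brundan--Kleshchev grading of the Hecke algebra does not extend to unipotent blocks with non-abelian defect groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ be an odd prime, $k$ an algebraic closure of $\mathbb F_\ell$ and $q$ a prime power not divisible by $\ell$. Rouquier \cite{Ro1,Ro2} showed that gradings can be carried along derived equivalences, so that Brou\'e's conjecture predicts gradings on all blocks with abelian defect groups. For symmetric groups and their Hecke algebras, Brundan and Kleshchev \cite{BK} and Rouquier \cite{Ro3} then found gradings in arbitrary defect. We settle the corresponding existence problem for $\GL_n(q)$, and at the same time count the gradings. The terms used in the theorem are recalled at the end of this introduction.

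\begin{thm}[{\bf Gradings on the blocks of $\GL_n(q)$}]\label{main}
Let $B$ be a block of $k\GL_n(q)$ with Jordan factors $B_j$ and invariants $e_j,w_j$.
\begin{enumerate}
\item A product of maximal tori of the groups $\Out B_j$ is a maximal torus of $\Out B$. Its dimension is
\[\rk B=\#\{j\mid w_j<\ell\}+\#\{j\mid e_j=1,\ w_j\geq 2,\ \ell\nmid w_j\}.\]
\item Suppose $B$ is unipotent with non-abelian defect groups. Then every grading on $B$ is inner, unless $\ell\mid q-1$ and $\ell\nmid n$. In that case $B\cong kS\otimes B^0$, where $S$ is the Sylow $\ell$-subgroup of the center of $\GL_n(q)$, and every grading on $B^0$ is inner.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $B$ be a unipotent block with non-abelian defect groups. No grading on $B$ induces a non-zero multiple of the Brundan--Kleshchev grading on the endomorphism ring of its component of the permutation module on complete flags.
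\item If $\ell\nmid\gcd(n,q-1)$ and $\operatorname{PSL}_n(q)$ has non-abelian Sylow $\ell$-subgroups, then every grading on its principal block is inner.
\end{enumerate}
\end{cor}

\begin{para}
For abelian defect groups, gradings exist by work of Puig \cite{Pu}, Turner \cite{Tu}, Hida and Miyachi \cite{Mi}, and Chuang and Rouquier \cite{CR}. What is new in \ref{main} is the upper bound. In non-abelian defect, Ariki \cite{Ar} graded the $q$-Schur algebra, which describes a quotient of the unipotent blocks. As far as we know, it was open whether the blocks themselves are graded. Blocks having only inner gradings were found by Bogdanic \cite{Bo} for quaternion defect groups. We do not treat the prime $2$.
\end{para}

\begin{para}
The obstruction sits in the commutative endomorphism ring of the Gelfand--Graev module. An unwanted grading would make this ring positively graded and would prescribe the degree of its socle. This would force a certain restriction map to be injective, which is false in non-abelian defect. To control arbitrary gradings, we first restrict them to a deformed wreath product inside the block. We then show by a sequence of centralizer arguments that this restriction loses only inner gradings.
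\end{para}

\begin{defi}
Unless stated otherwise, algebras and modules are finite dimensional over $k$. A {\bf grading} on an algebra $A$ is an action of a torus $T$ by automorphisms. Degrees are characters of $T$, written additively, and $T=\Gm$ gives the $\ZZ$-gradings. A grading is {\bf inner} if $T$ acts by inner automorphisms. We write $\rk A$ for the dimension of a maximal torus of $\Out A$.
\end{defi}

\begin{para}
Every torus of $\Out A$ is the image of a torus of $\Aut A$, and maximal tori are conjugate. So a maximal torus of $\Out A$ describes all gradings up to automorphisms and inner gradings. In particular, $\rk A=0$ means that every grading is inner.
\end{para}

\begin{para}[{\bf Jordan factors}]
Let $e$ be the order of $q$ modulo $\ell$. The unipotent blocks of $k\GL_n(q)$ are labelled by an $e$-core $\rho$ and a {\bf weight} $w$ with $n=|\rho|+ew$. Their defect groups are abelian exactly when $w<\ell$, see \cite{FS}. By \cite{BR}, any block is Morita equivalent to a tensor product of unipotent blocks $B_j$ of groups $\GL_{n_j}(q_j)$, with $q_j$ a power of $q$. We omit the factors of weight zero, which are matrix algebras, and call the others the {\bf Jordan factors}. Their weights are the $w_j$, and $e_j$ is the order of $q_j$ modulo $\ell$.
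\end{para}

\section{Gradings and centralizers}

\begin{para}
In a graded algebra $A$, the unit is a sum of orthogonal primitive idempotents of degree zero. Projective modules can be graded, uniquely up to shifts of their indecomposable summands \cite{GG}.

Let $1=\sum\eps_i$ be an orthogonal decomposition in degree zero and let $n_i$ be characters of $T$. We may add $n_i-n_{i'}$ to all degrees in $\eps_iA\eps_{i'}$, and $n_i$ to all degrees in $\eps_iN$ for each graded module $N$. We call this {\bf regrading}. It changes the action of $T$ by inner automorphisms and leaves the gradings of the spaces $\Hom_A(N,N')$ unchanged. Regrading $\End_AN$ amounts to shifting summands of $N$.
\end{para}

\begin{para}[{\bf The degree of a symmetric algebra}]\label{deg}
Let $A$ be graded, symmetric and indecomposable. The indecomposable bimodules $A$ and $A^*$ are isomorphic, so their gradings agree up to a shift. Hence there is a degree $d$ such that $\Hom(P,P')_i$ is dual to $\Hom(P',P)_{d-i}$ for all graded projectives $P,P'$. In particular, if $\mathfrak a\subset\End P$ is a homogeneous ideal whose quotient lies in degree zero, then its annihilator $\mathfrak a^\perp$ lies in degree $d$.
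\end{para}

\begin{defi}
An $A$-module $N$ is {\bf adapted} if $\eps N$ is indecomposable over $\End_AN$ for every primitive idempotent $\eps\in A$.
\end{defi}

\begin{para}
This property is preserved by Morita equivalences and outer tensor products. It holds if $\ann N$ is nilpotent and $A$ maps onto the bicentralizer of $N$. For faithful modules with the bicentralizer property, the next lemma is a special case of a result of Rottmaier and Soergel \cite[Section 6]{RS}.
\end{para}

\begin{lemma}\label{cent}
Let $N$ be an adapted graded $A$-module with $\End_AN$ in degree zero. After regrading, $N$ and $A/\ann N$ lie in degree zero. If $\ann N\subset\rad^2A$, then so does $A$.
\end{lemma}

\begin{proof}
Write $1=\sum\eps_i$ with primitive orthogonal idempotents of degree zero. The homogeneous components of $\eps_iN$ are $\End_AN$-submodules, so only one of them is non-zero. Regrade to move it to degree zero. Then all elements of non-zero degree annihilate $N$. Finally, a subalgebra which maps onto $A/\rad^2A$ is equal to $A$.
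\end{proof}

\section{Gradings on deformed wreath products}

\begin{para}[{\bf Brauer lines}]\label{line}
For $e,h\geq1$ let $C=C(e,h)$ be the following symmetric algebra. For $e=1$ it is $k[y]/(y^{h+1})$. For $e\geq2$ it is given by the quiver $1\rightleftarrows\dots\rightleftarrows e$ with a loop $y$ at $e$, subject to these relations:
\begin{itemize}
\item two consecutive arrows in the same direction compose to zero, and so do $y$ and any other arrow;
\item the two $2$-cycles at an inner vertex agree, and the $2$-cycle at $e$ equals $y^h$.
\end{itemize}
The {\bf standard grading} gives $y$ degree $2$ and the other arrows degree $h$. Its top degree is $2h$. The idempotent $\eps$ of the vertex $e$ satisfies $\eps C\eps=k[y]/(y^{h+1})$.

Let $e\geq2$. Up to an inner derivation, any derivation kills the vertex idempotents. It then rescales the arrows other than $y$ and maps $y$ into $(y)$. By the relations, $\HH^1(C)$ lies in degrees $\geq0$, and its degree zero part is the line spanned by the Euler derivation.
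\end{para}

\begin{para}[{\bf Heights}]
Fix finitely many triples $(e_j,h_j,w_j)$ of positive integers such that each $m_j=e_jh_j+1$ is a power of $\ell$. Call $j$ {\bf split} if $e_j=1$. Put
\[C_j=C(e_j,h_j),\qquad R=\bigotimes_jC_j^{\otimes w_j},\qquad W=\prod_jS_{w_j}.\]
We rescale the standard gradings of the $C_j$ by positive rational numbers and call the resulting degrees {\bf heights}. We require the following. For split $j$, the height of $y$ lies in $[1,2)$ and is a strictly decreasing function of $m_j$. For the other $j$, all arrows have height $\geq2$. Then the top height of each $C_j$ is $\geq2$, and $\HH^1(C_j)$ lies in heights $>-2$.

Let $V_j\subset R$ be the span of the $w_j$ generators $y$ belonging to a split index $j$, and put $V(m)=\bigoplus_{m_j=m}V_j$, the sum being over split $j$.
\end{para}

\begin{lemma}\label{hh}
\begin{enumerate}
\item For $1\neq\sigma\in W$, the groups $\HH^0(R,R\sigma)$ and $\HH^1(R,R\sigma)$ lie in positive heights.
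\item The height zero part of $\HH^1(R)$ is the direct sum of the $\mathfrak{gl}(V(m))$ and the lines spanned by the Euler derivations of the non-split tensor factors. A derivation of $R$ of negative height which kills all $V_j$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is a $c$-cycle, then $\HH_*(C^{\otimes c},C^{\otimes c}\sigma)$ is the cyclic derived tensor product of $c$ copies of the bimodule $C$, and so equals $\HH_*(C)$. Dualizing with the symmetrizing forms, we see that $\HH^*(C^{\otimes c},C^{\otimes c}\sigma)$ is $\HH^*(C)$ with heights raised by $c-1$ times the top height of $C$. Now (1) follows from the K\"unneth formula. So does (2), since the elements of $R$ of height $<2$ are spanned by $1$ and the $V_j$.
\end{proof}

\begin{defi}
A {\bf deformed wreath product} is an algebra $\Lambda\supset R$ with an $R$-basis of units $(t_\sigma)_{\sigma\in W}$ such that $t_1=1$ and $t_\sigma rt_\sigma^{-1}=\sigma(r)$ for all $r\in R$.
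\end{defi}

\begin{para}\label{Z}
The ideals $R^{\geq i}\Lambda$ form a multiplicative filtration by height. Put $I=R^{>0}\Lambda$ and $\Omega=\gr\Lambda$, so that $\Omega^0=\Lambda/I$. By \ref{hh}(1) we have $t_\sigma t_\tau\in k^\times t_{\sigma\tau}+I$. Thus $\Omega$ is $R\rtimes W$, twisted by a scalar cocycle. The connected group
\[Z=\prod_{j\text{ non-split}}\Gm\times\prod_m\GL(V(m))^W\]
acts on $\Omega$ and fixes $\Omega^0$ pointwise. Here the $j$-th copy of $\Gm$ acts on $C_j^{\otimes w_j}$ by the standard grading. We write $Z_j\subset Z$ for this copy if $j$ is non-split, and for the commutative group $\GL(V_j)^W$ if $j$ is split.

The permutation module $V_j$ has two indecomposable summands if $w_j\geq2$ and $\ell\nmid w_j$, and it is indecomposable otherwise. So a maximal torus of $Z$ has dimension
\[\#\{j\}+\#\{j\mid e_j=1,\ w_j\geq2,\ \ell\nmid w_j\}.\]
For $w_j\geq\ell$ we define a character $\zeta_j$ of $Z$. If $j$ is non-split, it is the $j$-th projection. If $j$ is split, then $V(m_j)$ has exactly one composition factor on which $S_{w_j}$ acts non-trivially, and $\zeta_j$ is the scalar by which $Z$ acts on this factor. The $\zeta_j$ are linearly independent.
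\end{para}

\begin{prop}[{\bf Normal form of a grading}]\label{wreath}
Every grading on $\Lambda$ preserves the filtration. After replacing $T$ by a finite cover and regrading, $T$ acts on $\Omega$ through a homomorphism $z:T\to Z$.
\end{prop}

\begin{proof}
For the first claim we may take $T=\Gm$. Split the filtration as a filtration of vector spaces, and expand the action of $1+\xi$ as $\sum_{a\geq0}\xi^a\phi_a$, where $\phi_0=\operatorname{id}$. Suppose some $\phi_a$ lowers heights. Let $\mu>0$ be minimal such that every $\phi_a$ lowers heights by at most $a\mu$. Give $\xi$ height $\mu$ and take leading terms. We obtain a homogeneous $k[\xi]$-linear algebra endomorphism $\psi\neq\operatorname{id}$ of $\Omega[\xi]$ which is the identity modulo $\xi$.

We claim that $\psi(R)\subset R[\xi]$. If this holds modulo $\xi^a$, then for $\sigma\neq1$ the $t_\sigma$-component of the coefficient of $\xi^a$ is a derivation $R\to R\sigma$ of negative height. It vanishes by \ref{hh}(1), and the claim follows by induction.

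Now take $y\in V(m)$. For reasons of height, $\psi(y)-y$ is a $k[\xi]$-linear combination of $1$ and of generators in spaces $V(m')$ with $m'>m$. The $m$-th powers of these elements are linearly independent, while $\psi(y)^m=y^m=0$. Hence $\psi(y)=y$. The first non-zero coefficient of $\psi-\operatorname{id}$ is a derivation of negative height. It kills $R$ by \ref{hh}(2) and the $t_\sigma$ for reasons of height. This contradiction proves the first claim.

Next let $D$ be a derivation of $\Omega$ of height zero. By \ref{hh}(1) we can subtract an inner derivation to achieve $D(R)\subset R$. Put $u_\sigma=D(t_\sigma)t_\sigma^{-1}$. Then $[u_\sigma,R]\subset R$, so $u_\sigma\in R^0$ by \ref{hh}(1), and $\sigma\mapsto u_\sigma$ is a cocycle. Now $R^0$ is a permutation module whose point stabilizers are Young subgroups. Since $\ell$ is odd, $H^1(W,R^0)=0=H^1(W,k)$. So we may assume that $D$ kills all $t_\sigma$, and then $D|_R$ is $W$-invariant. By \ref{hh}(2), $D$ is the sum of an inner derivation and an element of $\operatorname{Lie}Z$.

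It follows that $(\Omega^0)^\times\times Z$ maps onto the identity component of the group of height-preserving automorphisms of $\Omega$. A finite cover of $T$ therefore acts through a homomorphism $(\gamma,z)$ into this product. The homomorphism $\gamma$ is given by characters of $T$ and $T$-fixed orthogonal idempotents of $\Omega^0$. Lift these to degree zero idempotents of $\Lambda$ and regrade to remove $\gamma$.
\end{proof}

\begin{lemma}\label{conn}
Suppose there is only one index $j$. Then $\Lambda$ is an indecomposable algebra. If $j$ is non-split, so is the quotient of $\Lambda$ by the ideal generated by the loops $y$.
\end{lemma}

\begin{proof}
Let $\bar C$ be $C_j$ or $C_j/(y)$, respectively. Its quiver is connected and every vertex is the source of an arrow. Let $a_i$ be the sum of all arrows, placed in the $i$-th tensor factor. A central idempotent has a central symbol $\sum c_\sigma t_\sigma$ with $c_\sigma\in R^0$, so $a_ic_\sigma=c_\sigma a_{\sigma(i)}$. If $\sigma(i)\neq i$, comparing heights in the $i$-th factor gives $a_ic_\sigma=0$, and hence $c_\sigma=0$. Finally $c_1$ is a scalar by connectedness.
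\end{proof}

\section{Endomorphisms of Gelfand--Graev modules}

\begin{para}
In the next three sections we fix $q$. We write $G_n=\GL_n(q)$, let $m$ be the $\ell$-part of $q^e-1$, and put $h=(m-1)/e$. Let $U_n$ be the sum of the unipotent blocks of $kG_n$. Its ordinary characters are those in the Lusztig series of $\ell$-elements. The block of such a character is given by the $e$-core of the partition attached to the eigenvalue $1$, see \cite{FS}.

We write $M\circ M'$ for Harish-Chandra induction of $M\otimes M'$. Harish-Chandra induction is exact, preserves projectives, is biadjoint to Harish-Chandra restriction and satisfies the Mackey formula, see \cite{BDK}. Up to natural isomorphism it does not depend on the parabolic subgroup \cite{HL}.
\end{para}

\begin{para}\label{gg}
Let $\Gamma_n$ be the $U_n$-component of the Gelfand--Graev module. It is projective and self-dual. Its character contains once, for each class of $\ell$-elements, the character all of whose partitions are columns, and it contains nothing else. Its Harish-Chandra restriction to a standard Levi subgroup $G_\nu$ is $\bigotimes\Gamma_{\nu_i}$. Every indecomposable projective $U_n$-module is a summand of some $\Gamma_\nu=\Gamma_{\nu_1}\circ\Gamma_{\nu_2}\circ\cdots$, see \cite{DJ,BDK}.

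By Helm \cite{He}, see also Li and Shotton \cite{LS}, the $\ell$-adic endomorphism ring of the Gelfand--Graev module is the ring of symmetric Laurent polynomials in $n$ variables modulo the relations $f(t_1^q,\dots,t_n^q)=f(t_1,\dots,t_n)$. A polynomial acts on each constituent by its value on the corresponding semisimple class. Put $t=1+x$ and $[c](x)=(1+x)^c-1$ for $c\in\ZZ_\ell^\times$. We obtain the local ring
\[A_n=\End\Gamma_n=k[[x_1,\dots,x_n]]^{S_n}/(f\circ[q]-f).\]
It acts on the Harish-Chandra restriction of $\Gamma_n$ through the evident map $A_n\to\bigotimes A_{\nu_i}$, as one checks on characters. For $e\geq2$ we have $A_1=k$.
\end{para}

\begin{prop}[{\bf Comparison of tangent spaces}]\label{tangent}
Let $w=\lfloor n/e\rfloor$. We have $A_e=k[y]/(y^{h+1})$. The restriction map $A_n\to A_e^{\otimes w}$ has the symmetric tensors as its image, and its kernel lies in $\rad^2A_n$. For $w\geq\ell$ this kernel is non-zero.
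\end{prop}

\begin{proof}
The points of $A_n$ in a local artinian ring are the distinguished polynomials of degree $n$ which generate a $[q]$-stable ideal of power series. The stabilizer of such an ideal in $\ZZ_\ell^\times$ is open, and the closure of $q^{\ZZ}$ is $\mu_e\times(1+m\ZZ_\ell)$. Choose a coordinate $\tilde x$ in which $\mu_e$ acts linearly. Put $y=\tilde x^e$ and let $\tau$ be the automorphism of $k[[y]]$ induced by $[1+m]$. The $\mu_e$-stable polynomials are the $\tilde x^{n-ew}g(y)$ with $g$ of degree $w$. Therefore
\[A_n=k[[y_1,\dots,y_w]]^{S_w}/(f\circ\tau-f).\]
Let $v$ be the valuation of $k((y))$. If $i=a\ell^r$ with $\ell\nmid a$, then $\tau^i$ sends $x$ to $x+cx^{m\ell^r}+\cdots$ with $c\neq0$. Hence
\[v(\tau^i(y)/y-1)=(m\ell^r-1)/e.\]
This gives the formula for $A_e$ and the description of the image. The kernel is spanned by the monomial symmetric functions $\mathsf m_\lambda$ with $\lambda_1>h$. We must show that all tangent vectors of $A_n$ vanish on these.

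A tangent vector is a stable polynomial $y^w(1+\epsilon p)$ over the dual numbers. Here $p$ is a linear combination of $y^{-1},\dots,y^{-w}$ with $\tau p-p\in k[[y]]$. We find all such $p$ by an argument of Sen \cite{Se}. For $i=a\ell^r$ as above, the element $u_i=(y\,\tau(y)\cdots\tau^{i-1}(y))^{-1}$ has
\[v(u_i)=-i,\qquad v(\tau u_i-u_i)=-i+(m\ell^r-1)/e.\]
The latter numbers are pairwise distinct. Indeed, a coincidence with $r>r'$ would give $e(i-i')=m(\ell^r-\ell^{r'})$, and only the right side is divisible by $\ell^{r'+1}$. So modulo $k[[y]]$, our $p$ can involve only those $u_i$ for which this number is $\geq0$, that is, those with $a\leq h$. Conversely, $y^{-a}$ satisfies our condition for $a\leq h$, and so does its $\ell^r$-th power. Hence the $y^{-i}$ with $i=a\ell^r\leq w$ and $a\leq h$ span the tangent space.

Up to sign, the vector $y^{-i}$ takes the coefficient of the $i$-th elementary symmetric function. So it kills $\mathsf m_\lambda$ unless $|\lambda|=i$. Let $\lambda$ be a partition of $i$ with $l$ parts and with multiplicities $c_1,c_2,\dots$. By Waring's formula the coefficient is
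\[\pm\, i\,(l-1)!\big/\textstyle\prod_sc_s!.\]
Suppose it is prime to $\ell$. Since each $c_s(l-1)!/\prod c_{s'}!$ is an integer, all $c_s$ are divisible by $\ell^r$. Then $\lambda_1\ell^r\leq i$, so $\lambda_1\leq a\leq h$, as required.

Finally, the image has dimension $\binom{w+h}{w}$. This is the number of classes of $\ell$-elements of $G_n$ with eigenvalues in $\mathbb F_{q^e}$, whereas $\dim A_n$ counts all classes of $\ell$-elements. For $w\geq\ell$, an element of order $m\ell$ in $\mathbb F_{q^{e\ell}}^\times$ gives an additional class.
\end{proof}

\section{The annihilator of the flag module}

\begin{para}\label{flag}
Let $N_n$ be the permutation module of $G_n$ on complete flags, and let $J\subset U_n$ be its annihilator. The ring $\End N_n$ is the Hecke algebra. The ideal $J$ is nilpotent, and $U_n/J$ is Morita equivalent to the $q$-Schur algebra $S_q(n,n)$, with $N_n$ corresponding to tensor space \cite{Ta,BDK}. In particular, $U_n$ maps onto the bicentralizer of $N_n$, so $N_n$ is adapted.

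By Nakayama's lemma, the $\ell$-adic group algebra maps onto the $\ell$-adic bicentralizer, which is a pure sublattice of the lattice of all linear endomorphisms. So $J$ is the reduction of the $\ell$-adic annihilator of the unipotent characters. Thus for projective $P$, the submodule $JP$ is the reduction of the pure sublattice of the lift of $P$ which carries the non-unipotent constituents. For example,
\[\Hom(\Gamma_n,J\Gamma_n)=\rad A_n.\]
Let $J_\nu$ be the analogous ideal for $G_\nu$. It is generated by the ideals $J$ of the factors. Harish-Chandra induction $\Ind$ preserves pure sublattices and Lusztig series. Hence
\begin{equation}\label{JR}
J\Ind(M)=\Ind(J_\nu M)
\end{equation}
for projective $M$ in the unipotent blocks, and by exactness for all $M$ in these blocks.
\end{para}

\begin{para}[{\bf Weight one}]\label{one}
The principal block of $kG_e$ has cyclic defect groups. Its Brauer tree is a line through the $e$ hook characters, followed by $h$ exceptional characters next to the Steinberg character \cite{FS2}. The exceptional characters are cuspidal and reduce to a simple module $L$ with projective cover $\Gamma_e$.

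Let $Q$ be the basic projective generator of this block. Then $\End Q=C(e,h)$, and $\eps$ is the projection onto $\Gamma_e$. By \ref{flag} we have $JQ=yQ$ and $J\Gamma_e/J^2\Gamma_e\cong L$.
\end{para}

\begin{prop}\label{ann}
The module $X_n=\bigoplus_{0\leq u\leq n/e}\Gamma_{(e^u,1^{n-eu})}$ satisfies $\ann X_n\subset J^2$.
\end{prop}

\begin{proof}
The claim is equivalent to saying that $U_n/J^2$ is a subquotient of a sum of copies of $X_n$. We use induction on $n$. Let $\nu$ have at least two parts. By \eqref{JR}, the module $\Gamma_\nu/J^2\Gamma_\nu$ is a quotient of the induction product of the $\Gamma_{\nu_i}/J^2\Gamma_{\nu_i}$. It is therefore a subquotient of a sum of copies of $X_{\nu_1}\circ X_{\nu_2}\circ\cdots$, and this module lies in $\add X_n$. So $(\ann X_n)\Gamma_\nu\subset J^2\Gamma_\nu$.

For primitive idempotents $i,i'$ we conclude that $i(\ann X_n)i'\subset J^2$ unless $U_ni'\cong\Gamma_n$. The modules $X_n$, $N_n$ and $\Gamma_n$ are self-dual. Applying the anti-automorphism $g\mapsto g^{-1}$, we get the same inclusion unless $U_ni\cong\Gamma_n$.

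It remains to consider an element of $A_n$ acting as zero on $\Hom(\Gamma_n,X_n)$. By adjunction it lies in the kernel of $A_n\to A_e^{\otimes\lfloor n/e\rfloor}$. By \ref{tangent} it lies in $\rad^2A_n$, and hence in $J^2$ by \ref{flag}.
\end{proof}

\section{Rouquier blocks}

\begin{para}\label{rock}
Fix $w\geq1$. Let $\rho$ be an $e$-core with an abacus in which each runner has $w-1$ more beads than its left neighbour. Let $b_u$ be the idempotent of the unipotent block with core $\rho$ and weight $u$. We write $B$ for the block of weight $w$, and $\Pi$ for the simple projective module of weight zero. Put $N=b_wN_n$ and $X=b_wX_n$, where $n=|\rho|+ew$.

We use the following combinatorial lemma of Chuang and Kessar \cite{CK}, whose proof needs no restriction on $e$ or $w$. Let $\mu$ and $\lambda$ have core $\rho$ and weights $u-1$ and $u\leq w$. Then $\mu\subset\lambda$ if and only if the $e$-quotient of $\lambda$ arises from that of $\mu$ by adding a box on some runner $i\in\{0,\dots,e-1\}$. In this case $\lambda/\mu$ is a translate of the hook $(i+1,1^{e-1-i})$.

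On the principal block of $kG_e^w$, consider the exact functor $\Phi$ given by induction in stages, projecting onto our blocks at each stage:
\[\Phi(M_1\otimes\dots\otimes M_w)=b_w(\cdots b_2(b_1(\Pi\circ M_1)\circ M_2)\cdots\circ M_w).\]
We have $\Ind(\Pi\otimes-)=\Phi\oplus\Phi'$ for a functor $\Phi'$. Since $\Pi\circ L^{\circ u}$ lies in the block $b_u$ for each $u$, we get $\Phi'(L^{\otimes w})=0$. We put
\[Y=\Phi(Q^{\otimes w}),\quad\Lambda=\End Y,\quad R=C(e,h)^{\otimes w},\quad\Theta=b_w(\Pi\circ\Gamma_{ew}).\]
From now on we write $\eps$ for $\eps^{\otimes w}$, and we put $\omega=(y^h)^{\otimes w}$. This element spans the socle of $R\eps$.
\end{para}

\begin{para}[{\bf Characters}]\label{char}
Consider the characters of core $\rho$ whose semisimple class has eigenvalues in $\mathbb F_{q^e}$. They are labelled by multipartitions with one component for each irreducible character $\psi$ of the principal block of $G_e$. The hooks index the $e$-quotient, and the exceptional characters index the remaining eigenvalues.

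By \ref{rock} and Pieri's rule, one stage of $\Phi$ with the character $\psi$ adds a box to the component $\psi$ in all possible ways. Consequently every such character of weight $w$ occurs in $Y$, and
\[\langle\Phi(\psi_1\otimes\dots\otimes\psi_w),\Phi(\psi'_1\otimes\dots\otimes\psi'_w)\rangle=\#\{\sigma\in S_w\mid\psi'_i=\psi_{\sigma(i)}\text{ for all }i\}.\]
Thus $\dim\Lambda=w!\dim R$. This is the count used for $w<\ell$ in \cite{CK,Tu}.

Next suppose that $\lambda$ has core $\rho$ and weight $u\leq w$, and that $\lambda/\rho$ is a vertical strip. By \ref{rock}, its quotient lies on runner $0$. The quotient has no row of length two, since moving the last bead down twice adds a rim hook with two boxes in one row. So the quotient is $(1^u)$. Conversely, such a $\lambda$ exists, namely $\rho$ with its first column extended by $eu$ boxes.

By Pieri's rule, $\Theta$ is therefore multiplicity free and has as many constituents as $\Gamma_{ew}$. Its scalar product with $\Phi(\psi_1\otimes\dots\otimes\psi_w)$ is $1$ if all $\psi_i$ occur in $\Gamma_e$, and $0$ otherwise. So
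\[\dim\End\Theta=\dim A_{ew},\qquad\dim\Hom(\Theta,Y)=\dim R\eps.\]
\end{para}

\begin{prop}\label{trunc}
\begin{enumerate}
\item The algebra $\Lambda$ is a deformed wreath product over $R$.
\item We have $\End\Theta=A_{ew}$ and $\Hom(\Theta,Y)\cong R\eps$ as an $R$-$A_{ew}$-bimodule, where $A_{ew}$ acts through the restriction map to $A_e^{\otimes w}=\eps R\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $Y'=\Phi'(Q^{\otimes w})$. By the Mackey formula, the $R$-bimodule $\End(Y\oplus Y')$ has $\bigoplus_{\sigma\in S_w}R\sigma$ as a summand. The bimodule $\Hom(Y\oplus Y',Y')$ has no summand $R\sigma$, because tensoring with it kills the simple $R$-module corresponding to $L^{\otimes w}$. By duality, $\Hom(Y',Y)$ has no such summand either. The Krull--Schmidt theorem and \ref{char} now give
\[\Lambda\cong\textstyle\bigoplus_\sigma R\sigma\]
as bimodules. Hence $I=(\rad R)\Lambda$ is a nilpotent ideal, and by \ref{hh}(1) the centralizer of $R$ in $\Lambda$ lies in $k+I$. So the functor $\Phi$ is indecomposable.

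Since induction does not depend on the parabolic subgroup, the twist of $\Phi$ by $\sigma$ is again an indecomposable summand of $\Phi\oplus\Phi'$. It does not kill $L^{\otimes w}$, so it is isomorphic to $\Phi$. This yields a unit $t_\sigma\in\Lambda$ with $t_\sigma r=\sigma(r)t_\sigma$. By \ref{hh}(1), the components of $t_\sigma$ outside $R\sigma$ lie in $I$, and its component in $R\sigma$ is a central multiple of the generator. As $t_\sigma\notin I$, this central element is a unit. By Nakayama's lemma, the $t_\sigma$ form an $R$-basis.

(2) By adjunction, $\Hom(\Gamma_{ew},Q^{\circ w})=R\eps$. Applying $\Pi\circ-$ and projecting gives compatible maps $A_{ew}\to\End\Theta$ and $R\eps\to\Hom(\Theta,Y)$. By \ref{char}, it suffices to show that they do not kill the socles of their sources, which are simple.

The map corresponding to $\omega$ has non-zero image in $L^{\circ w}$, and $\Pi\circ L^{\circ w}$ lies entirely in $Y$. So $\omega$ survives. We also see that the simple top $M$ of $\Gamma_{ew}$ is a composition factor of $L^{\circ w}$, whence $b_w(\Pi\circ M)\neq0$. A generator of the socle of $A_{ew}$ has image isomorphic to $M$, so it survives too.
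\end{proof}

\begin{lemma}\label{visible}
Every indecomposable summand $M$ of $X/JX$ or of $JX/J^2X$ satisfies $\Hom(Y,M)\neq0$. Moreover, $JX$ is a quotient of a sum of copies of $X$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{JR} and \ref{one}. The summands of $X/JX$ have the form $P/JP$ with $P$ projective. They are reductions of lattices with unipotent constituents, so \ref{char} applies. For $e=1$, the module $JX/J^2X$ is a sum of copies of $N$, and we are done.

Let $e\geq2$. By \eqref{JR} and \ref{one}, $JX_n/J^2X_n$ is a direct sum of modules $\bar P\circ L$, where $\bar P=P/JP$ for an indecomposable projective $U_{n-e}$-module $P$. Such a module is the reduction of a lattice whose constituents are $\chi\circ\psi$, with $\chi$ unipotent in the block of $P$ and $\psi$ exceptional. So it lies in a single block. If this block is $B$, it receives a non-zero map from $Y$ by \ref{char}.

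It remains to show that $\bar P\circ L$ is indecomposable. Since $L$ is cuspidal, the Mackey formula for its endomorphisms has at most two terms. The first is $\End\bar P$, which is local. The second consists of maps from $\res\bar P\otimes L$ to the same module with the two factors $G_e$ exchanged, where $\res$ is Harish-Chandra restriction to $G_{n-2e}\times G_e$. A non-zero such map would embed $L$ into $\res\bar P$ as a $G_e$-module. But $\bar P$ embeds into a sum of copies of $N_{n-e}$, so $\res\bar P$ embeds into a sum of copies of $N_e$. This has no cuspidal submodule, and so the second term vanishes.
\end{proof}

\begin{lemma}\label{hecke}
Let $e\geq2$ and $H=\End N$. There is a module $N^\flat\in\add N\cap\add Y$ such that the $H$-module $\Hom(N^\flat,N)$ is adapted and has its annihilator in $\rad^2H$.
\end{lemma}

\begin{proof}
The algebra $H$ is a RoCK block of the Hecke algebra. We use the following results of Evseev and Kleshchev. Let $\mathsf W$ be the wreath product with $S_w$ of the zigzag algebra of type $A_{e-1}$ over $\ZZ$, with its path length grading. There is a graded $\mathsf W$-module $\mathsf M$, a sum of modules induced from one-dimensional representations of Young subgroups in degree zero, and a graded subring $\mathsf D\subset\mathsf S=\End_{\mathsf W}\mathsf M$, the Turner double, with these properties.
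\begin{enumerate}
\item The ring $\mathsf D$ is generated in degrees $\leq2$. The ring $\mathsf S$ arises from $\mathsf D$ by replacing symmetric powers of elements of degree $2$ by divided powers, so the two agree in degrees $\leq2$. See \cite[Theorems A and 7.7]{EK1}.
\item The algebra $H$ is Morita equivalent to $\mathsf D_k$. Under this equivalence $\mathsf M_k$ corresponds to the projective module of an idempotent $\gamma^\omega$, with endomorphism ring given by $\mathsf W_k$. This idempotent involves only residue sequences whose first $|\rho|+eu$ entries belong to the block of core $\rho$, for every $u\leq w$. See \cite[Theorem A and its proof]{EK2}.
\end{enumerate}
Let $N^\flat\in\add N$ be the module given by (2). It lies in the additive closure of the module obtained from $\Pi$ by inducing $w$ times with $N_e$ and projecting with $b_1,\dots,b_w$. By \ref{rock}, only the principal block of $G_e$ contributes. Since $N_e$ is projective, we get $N^\flat\in\add Y$.

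The algebra $\End_{\mathsf W_k}\mathsf M_k$ is non-negatively graded. As $\ell$ is odd, the Mackey formula shows that its degree zero part is that of $\mathsf S_k$, and hence that of $\mathsf D_k$. So primitive idempotents of $\mathsf D_k$ remain primitive there, and $\mathsf M_k$ is adapted. Moreover $\mathsf S$ is pure in $\End_{\ZZ}\mathsf M$, so $\mathsf S_k$ acts faithfully. By (1), the annihilator of $\mathsf M_k$ in $\mathsf D_k$ lies in degrees $\geq3$, and therefore in the square of the radical.
\end{proof}

\section{Proof of the Main Theorem}

\begin{para}\label{setup}
The identity component of $\Out$ is a derived invariant \cite{HS,Ro2}. Unipotent blocks with the same $q$ and the same weight are derived equivalent \cite[7.3]{CR}. To compute ranks we may therefore assume that $B=\bigotimes B_j$, with each $B_j$ as in \ref{rock}.

We write $Y,\Theta,N,X,R,\Lambda,\eps,\omega$ for the tensor products of the corresponding objects of the factors, and $J$ for the ideal generated by their ideals $J$. Then $\Lambda$ is a deformed wreath product. Put $E=\End\Theta=\bigotimes E_j$. By \ref{tangent} and \ref{trunc}, the quotient of $E$ acting faithfully on $\Hom(\Theta,Y)$ is $\bar E=\bigotimes\bar E_j=(\eps R\eps)^W$.

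Let a torus $T$ act on $B$, with degree $d$ as in \ref{deg}. Choose gradings on $Y$ and $\Theta$. By \ref{wreath} we may assume that $T$ acts on $\Omega=\gr\Lambda$ through a homomorphism $z:T\to Z$.
\end{para}

\begin{prop}[{\bf The obstruction}]\label{obstruction}
If $w_j\geq\ell$, then $\zeta_j\circ z$ is trivial.
\end{prop}

\begin{proof}
The $\Lambda$-module $\Hom(\Theta,Y)\cong R\eps$ is one-dimensional modulo $I$, so it has a homogeneous generator. Acting on this generator embeds $\bar E$ into $R\eps$, strictly with respect to the height filtrations. So $T$ preserves the height filtration of $\bar E$ and acts on $\gr\bar E$ through $z$. The element $\omega\in\Lambda$ annihilates $I$ and therefore has degree $d$ by \ref{deg}. It acts on the generator in the same way as $\omega\in\bar E$. Hence $\omega\in\bar E$ has degree $d$.

Let a dash denote the tensor product over all indices other than $j$, and let $s$ span the socle of $E_j$. We repeat the argument with a graded lift of $P=\Theta_j\otimes Y'$. The ring $\End P=E_j\otimes\Lambda'$ acts from the right on
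\[\Hom(P,Y)/I\Hom(P,Y)\cong\Lambda'/I'\]
with the nilpotent kernel $\mathfrak a=\rad E_j\otimes\Lambda'+E_j\otimes I'$. This is the regular module of $(\End P)/\mathfrak a$. Its endomorphisms come from $\Lambda/I$ and so have degree zero. By \ref{cent}, we can choose the grading of $P$ so that $(\End P)/\mathfrak a$ lies in degree zero. Then $s\otimes\omega'\in\End P$ has degree $d$.

Now $\Hom(\Theta,P)=E_j\otimes R'\eps'$ is one-dimensional modulo $\mathfrak a$, and the quotient of $E$ acting faithfully on it is $E_j\otimes\bar E'$. As before, this quotient is graded and its element $s\otimes\omega'$ has degree $d$.

Let $\mathcal G\subset\Aut(E_j\otimes\bar E')\times Z$ be the closed subgroup of all pairs $(\phi,g)$ with the following two properties:
\begin{enumerate}
\item $\phi$ induces a filtered automorphism of $\bar E$, which acts on $\gr\bar E$ as $g$ does;
\item $s\otimes\omega'$ and $\omega\in\bar E$ are eigenvectors of $\phi$ with the same eigenvalue.
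\end{enumerate}
We have shown that $T$ maps into $\mathcal G$. So does the torus $T'=\Gm$ which acts trivially on the $j$-th factors and by the standard grading on $\bar E'$ and $R'$.

If $j$ is split and $\ell\nmid w_j$, we need one more torus. In this case the Sylow $\ell$-subgroup $S$ of the center is a direct factor of $\GL_{w_j}(q_j)$. So $B_j=kS\otimes B_j^0$ with $kS=k[x]/(x^{m_j})$. Let $T_0=\Gm$ give $x$ degree one and act trivially on $B^0_j$. Applying what we have proved to $B_j$ alone, we get a map from a finite cover of $T_0$ to $\mathcal G$, and its image commutes with $T'$.

The central element $x$ has as its symbol a generator of the line $V_j^W$, so this line has degree one for $T_0$. Let $c$ be the degree of the complementary summand of $V_j$. The element $\omega_j$ then has degree $(m_j-1)(1+(w_j-1)c)$, whereas the degree \ref{deg} of this grading is $m_j-1$. Hence $c=0$. Thus $T_0$ has non-trivial image in $Z_j$, and $\zeta_j$ is trivial on it. In all other cases let $T_0$ be trivial.

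Choose a maximal torus $\tilde T$ of $\mathcal G$ containing the images of $T'$ and $T_0$. It commutes with $T'$, so it preserves the $T'$-invariants $E_j\otimes1$, and its image in $Z$ lies in $Z_j\times Z'$. Suppose that $\zeta_j$ is non-trivial on $T$. By conjugacy of maximal tori it is non-trivial on $\tilde T$, so $\tilde T$ maps onto the maximal torus of $Z_j$. Choose a cocharacter of $\tilde T$ whose image in $Z_j$ is a positive multiple of the standard grading.

This defines a $\ZZ$-grading on $E_j$ for which $\rad\bar E_j$ lies in positive degrees. By \ref{tangent}, the rings $E_j$ and $\bar E_j$ have the same cotangent space. So $\rad E_j$ lies in positive degrees as well, and the top component of $E_j$ is its socle $ks$.

The top weight space $E_j\otimes\omega'$ of $T'$ is a free graded $E_j$-module of rank one. Hence property (2) says that $s\in E_j$ and $\omega_j\in\bar E_j$ have the same degree. It follows that $s$ has non-zero image in $\bar E_j$, so that $E_j\to\bar E_j$ is injective. As $w_j\geq\ell$, this contradicts \ref{tangent}.
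\end{proof}

\begin{prop}[{\bf Detection on the wreath product}]\label{detect}
If $z$ is trivial, the grading on $B$ is inner.
\end{prop}

\begin{proof}
By assumption $\Lambda$ lies in degree zero, and so $d=0$. We shall move $N$, $Y$ and $X$ into degree zero, in this order.

Let $\tilde N$ be the tensor product of the $N_j$ for non-split $j$ and the $Y_j$ for split $j$. It is projective, so we can grade it. Define $\tilde N^\flat$ in the same way with $N_j^\flat$ in place of $N_j$. It lies in $\add Y$, so it has a grading for which its endomorphisms lie in degree zero. By \ref{hecke}, Lemma \ref{cent} applies to the $\End\tilde N$-module $\Hom(\tilde N^\flat,\tilde N)$. We may therefore assume that $\End\tilde N$ lies in degree zero.

For split $j$ we have $N_j=Y_j/I_jY_j$. So $N$ is the quotient of $\tilde N$ by the image of a nilpotent ideal of endomorphisms, and it inherits a grading. All endomorphisms of $N$ lift to $\tilde N$, so they have degree zero. By \ref{flag} and \ref{cent}, we can regrade $B$ so that $N$ and $B/J$ lie in degree zero.

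Call a graded projective module normalized if its top lies in degree zero. Then $\tilde N$ is normalized. The module $Y$ is a sum of normalized indecomposables $P$, each shifted by some $n_P$. Since $\Lambda$ lies in degree zero, we have $n_P=n_{P'}$ whenever there is a non-zero map $P\to P'$ of degree zero. Such a map exists in each of the following cases:
\begin{enumerate}
\item $\Hom(P,P'/JP')\neq0$;
\item $\Hom(P,P')\neq0$ and $P,P'\in\add\tilde N$.
\end{enumerate}
Write $P=\bigotimes P_j$. For non-split $j$, the ring $\End(Y_j/JY_j)$ is the quotient of $\Lambda_j$ by the loops, by \eqref{JR} and \ref{one}. So \ref{conn} and (1) show that $n_P$ does not depend on these $P_j$. We may thus take them in $\add N_j^\flat$. Then \ref{conn} and (2) show that $n_P$ does not depend on the other $P_j$ either. After an overall shift, $Y$ is normalized.

Since $JY\subset IY$, the module $Y/IY$ lies in degree zero. As $I$ is nilpotent and of degree zero, all of $Y$ lies in degree zero.

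Now normalize $X$. Then $\Hom(X,Y)$ lies in degree zero, and so does $\Hom(Y,X)$ because $d=0$. The homogeneous components of $JX/J^2X$ are direct summands, since $B/J$ lies in degree zero. The indecomposable summands of $JX/J^2X$ are tensor products of the modules considered in \ref{visible}. So each non-zero homogeneous component receives a non-zero map from $Y$. Hence $JX/J^2X$ lies in degree zero.

By the last claim of \ref{visible}, the projective cover of $JX$ is therefore a sum of normalized summands of $X$. So if $X/J^iX$ lies in degree zero, then so does $JX/J^{i+1}X$. By induction, $X$ lies in degree zero. By \ref{ann}, all elements of $B$ of non-zero degree now lie in $\ann X\subset J^2\subset\rad^2B$. As in \ref{cent}, it follows that $B$ lies in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In \ref{setup}, take a torus $T$ mapping onto a maximal torus of $\Out B$. By \ref{detect}, the identity component of $\ker z$ acts by inner automorphisms, so $\rk B\leq\dim z(T)$. By \ref{obstruction}, the independent characters $\zeta_j$ with $w_j\geq\ell$ vanish on $z(T)$. With \ref{Z}, this gives the upper bound in (1).

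The map $\prod\Out B_j\to\Out B$ is injective, by the Krull--Schmidt theorem for bimodules. So it remains to prove the lower bound for a single factor. For $w_j<\ell$, the block $B_j$ is Morita equivalent to $C_j^{\otimes w_j}\rtimes S_{w_j}$ by \cite{Pu,Tu,Mi}, and $Z_j$ acts on this algebra. No non-trivial cocharacter of $Z_j$ is inner, since it either has $d\neq0$ or moves the central line $V_j^W$. If $w_j\geq\ell$, $e_j=1$ and $\ell\nmid w_j$, then the torus $T_0$ of \ref{obstruction} acts non-trivially on the center. This proves (1).

Part (2) is the case of a single factor with $w\geq\ell$. In the exceptional case we use $1=\rk B\geq\rk kS+\rk B^0=1+\rk B^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By \ref{main}, any grading on $B$ is, up to an automorphism in the identity component of $\Aut B$ and up to inner automorphisms, either trivial or a grading of the factor $kS$. In the first case it induces an inner grading on the endomorphism ring of every graded module. In the second case $e=1$ and $N=Y/IY$, and the grading acts on $\End N=\Lambda/I$ by inner automorphisms, by \ref{wreath}. Another choice of grading on $N$ only shifts summands. On the other hand, the Brundan--Kleshchev grading is not inner, because on a block of the Hecke algebra of positive weight it has $d\neq0$, see \cite{HM}.

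(2) Let $G'\subset\GL_n(q)$ consist of the elements whose determinant is an $\ell$-element. Together with the centralizer of a Sylow $\ell$-subgroup it generates $\GL_n(q)$. So the two groups have isomorphic principal blocks \cite{Al}. Under our assumption, $G'=S\times\operatorname{SL}_n(q)$ and the center of $\operatorname{SL}_n(q)$ is an $\ell'$-group. Hence the principal block of $\GL_n(q)$ is the tensor product of $kS$ with that of $\operatorname{PSL}_n(q)$. Its rank equals $\rk kS$ by \ref{main}, so the second factor has rank zero.
\end{proof}

\end{document}
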